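\documentclass{amsart}
\usepackage{amssymb,stmaryrd,proof,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\inj{\mathit{in}}
\newcommand\inlr{\mathit{inlr}}
\newcommand\inrl{\mathit{inrl}}
\newcommand\In{\mathrm{In}}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\dor{\delta_{\vee}}
\newcommand\dand{\delta_{\wedge}}
\newcommand\dtop{\delta_{\top}}
\newcommand\dbot{\delta_{\bot}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\lra{\longrightarrow}
\newcommand\ur{\triangleright}
\newcommand\R{\mathcal R}
\newcommand\M{\mathcal M}
\newcommand\T{\mathcal T}

\begin{document}

\title{Termination of the commutation with introduction rules}
\author{Claude}
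\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'iaz-Caro and Dowek have proposed to reduce commuting cuts by commuting
the blocking rules with introduction rules. They left open the termination of
the resulting system, the in-left-right-calculus. We solve this problem.
First, the calculus does not terminate, even weakly, and no change of its
right-hand sides makes it terminate. Second, its 36 rules have exactly two
maximal terminating subsets, of 30 and 34 rules. Third, the first of these
still strongly terminates after adding the whole in-left-right-+-calculus and
all the usual commutations with elimination rules. This strengthens the
termination theorem of D\'iaz-Caro and Dowek. Finally, by generalizing their
introduction rule, we obtain a repaired calculus that is strongly terminating
and confluent, and whose irreducible proofs have the sub-formula property.
\end{abstract}

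\maketitle

\section{Introduction}

In Natural Deduction~\cite{Prawitz65}, the introduction of a connective may be
separated from its elimination by a blocking rule, such as $\vee$-e. The
traditional remedy moves the elimination above the blocking rule. D\'iaz-Caro
and Dowek~\cite{DD25} move the introduction below it instead, for example
\[
  \dor(t,[x_1]\lambda[y]u_1,[x_2]\lambda[y]u_2)\lra
  \lambda[y]\dor(t,[x_1]u_1,[x_2]u_2).
\]
When the two branches end with different introductions of the disjunction,
there is no common rule to move. They therefore add the introduction rule
\[
  \infer{\Gamma\vdash\inlr(t,[x_1]u_1,[x_2]u_2):B_1\vee B_2}
  {\Gamma\vdash t:A_1\vee A_2 & \Gamma,x_1:A_1\vdash u_1:B_1 &
   \Gamma,x_2:A_2\vdash u_2:B_2}
\]
and obtain the \emph{in-left-right-calculus}, whose termination they leave as
an open problem. Their termination theorem concerns a simpler system, the
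\emph{in-left-right-+-calculus}, in which the only rule that commutes is the
sum rule, deducing $A$ from two proofs of $A$.

The answer to the problem is negative. Write $\inj_1$ and $\inj_2$ for the two
injections. The usual proof of the commutativity of the disjunction reduces to
a proof that contains it:
\[
  \pi=\dor(t,[x_1]\inj_2(x_1),[x_2]\inj_1(x_2))\lra\inlr(\pi,[z]z,[z]z).
\]
This example does not tell us how much of the calculus is at fault, nor
whether the idea behind it can be saved. We answer both questions.

First, the failure does not come from the choice of the right-hand sides. The
sequent $P\vee Q\vdash Q\vee P$ has no irreducible proof at all, and a similar
obstruction remains after adding a mirror image of $\inlr$
(Theorem~\ref{thm:noproof}).

Second, we determine all the terminating sets of rules. They are the subsets
of two explicit sets $\R_1$ and $\R_2$, and every other set fails to terminate
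even weakly (Theorem~\ref{thm:class}).

Third, commutations with introductions and with eliminations can be mixed
freely. The union of $\R_1$, of the in-left-right-+-calculus, and of all the
commutations with elimination rules strongly terminates
(Theorem~\ref{thm:mixed}).

Finally, the calculus can be repaired. The symbol $\inlr$ describes one
blocking rule with an injection in each branch. If every tree of blocking
rules with injections at its leaves counts as an introduction, we get
termination, confluence, and the sub-formula property, with or without the sum
rule (Theorem~\ref{thm:tree}).

We study the in-left-right-calculus in Section~\ref{sec:inlr}, the mixed
calculus in Section~\ref{sec:mixed}, and the repaired calculus in
Section~\ref{sec:tree}.

\subsection*{Related work}
The closest work is~\cite{DD25}, and we know of no earlier solution to its
problem. For the commutations with elimination rules, strong termination goes
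back to Prawitz~\cite{Prawitz71}, whose method of strong validity was reworked
by Leivant~\cite{Leivant} and Tatsuta~\cite{Tatsuta}. Other proofs, for this
and related systems, are given in~\cite{deGroote,DavidNour,Abel}. These
results do not cover the commutation of $\vee$-e with introductions. A
conversion of that kind, for the disjunction encoded in System~F, is used by
Esp\'irito Santo and Ferreira~\cite{ESF}. In~\cite{DD23}, the sum rule commutes
with some introductions and with the elimination of the disjunction.

Section~\ref{sec:inlr} builds on Girard's candidates~\cite{GLT}.
Section~\ref{sec:mixed} adapts strong validity, presented as a form of
ultra-reduction~\cite{DW,DD23}. The cut rule of Section~\ref{sec:tree} is a
reduction at a distance, an idea familiar from explicit
substitutions~\cite{AK}.

\section{The in-left-right-calculus}\label{sec:inlr}

\subsection{Proof-terms}

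Propositions are built from atoms with $\top$, $\bot$, $\Rightarrow$,
$\wedge$, and $\vee$. The proof-terms are
\begin{align*}
  t = x &\mid \star \mid \lambda[x]t \mid \pair tt \mid \inj_k(t)
  \mid \inlr(t,[x]t,[x]t)\\
  &\mid t\,t \mid \dbot(t) \mid \dtop(t,t) \mid \dand^i(t,[x]t)
  \mid \dor(t,[x]t,[x]t),
\end{align*}
where $i,k\in\{1,2\}$. Apart from the variables, the first line lists the
\emph{introductions} and the second the \emph{eliminations}. The first
argument of an elimination, or of $\inlr$, is its \emph{major premise}.

The typing rule of $\inlr$ is given above and the others are the usual ones.
In particular, if $u$ proves $C$, then so does $\dtop(t,u)$ when $t$ proves
$\top$, and so does $\dand^i(t,[x]u)$ when $t$ proves $A_1\wedge A_2$ and $x$
has type $A_i$. We abbreviate $\dand^i(t,[z]z)$ as $p_it$.

All terms are well typed, each sub-term carries its proposition, and there are
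infinitely many variables of each proposition. Bound variables are renamed to
avoid capture. We write $(a/x)t$ for substitution and, for a set $X$, we let
$(X/x)t=\{(a/x)t\mid a\in X\}$. If $t$ strongly terminates, $|t|$ is the
length of its longest reduction sequence.

To state the rules of~\cite[Section 4]{DD25} compactly, we write
$b(u_1,\dots,u_n)$ for any of the \emph{blocking proofs}
\[
  \dbot(t),\qquad \dtop(t,u_1),\qquad \dand^i(t,[x_1]u_1),\qquad
  \dor(t,[x_1]u_1,[x_2]u_2).
\]
Here $n$ is $0$, $1$, $1$, and $2$ respectively, and the $u_j$ are the
\emph{branches}. The symbol $b$ records the major premise and the bound
variables, but not the conclusion. The \emph{cut rules} are
\begin{align}
  (\lambda[x]t)\,u&\lra(u/x)t\label{r:beta}\\
  \dtop(\star,u)&\lra u\label{r:top}\\
  \dand^i(\pair{a_1}{a_2},[x]u)&\lra(a_i/x)u\label{r:and}\\
  \dor(\inj_k(a),[x_1]u_1,[x_2]u_2)&\lra(a/x_k)u_k\label{r:or}
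\end{align}
\begin{multline}\label{r:inlr}
  \dor(\inlr(s,[y_1]v_1,[y_2]v_2),[x_1]u_1,[x_2]u_2)\\
  \lra\dor(s,[y_1](v_1/x_1)u_1,[y_2](v_2/x_2)u_2)
\end{multline}
and the \emph{commutation rules} are
\begin{align}
  b(\star,\dots,\star)&\lra\star\label{c:star}\\
  b(\lambda[y]u_1,\dots,\lambda[y]u_n)&\lra\lambda[y]b(u_1,\dots,u_n)
  \label{c:lam}\\
  b(\pair{u_1}{v_1},\dots,\pair{u_n}{v_n})&\lra
  \pair{b(u_1,\dots,u_n)}{b(v_1,\dots,v_n)}\label{c:pair}\\
  b(\inj_k(u_1),\dots,\inj_k(u_n))&\lra\inj_k(b(u_1,\dots,u_n))\label{c:in}\\
  b(\inlr(s,[y_1]v_1,[y_2]v_2))&\lra\inlr(s,[y_1]b(v_1),[y_2]b(v_2))
  \label{c:one}\\
  \dor(t,[x_1]\inj_1(u_1),[x_2]\inj_2(u_2))&\lra\inlr(t,[x_1]u_1,[x_2]u_2)
  \label{c:lr}\\
  \dor(t,[x_1]w_1,[x_2]w_2)&\lra\inlr(\pi,[z]r_1,[z]r_2).\label{c:sw}
\end{align}
When $n=0$, rules \eqref{c:star} to \eqref{c:in} apply whenever the conclusion
has the corresponding connective.

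The scheme \eqref{c:sw} stands for six \emph{switching rules}, one for each
remaining choice of two introductions $w_1,w_2$ of a disjunction. In the
\emph{swap rule}, $w_1$ is an $\inj_2$ and $w_2$ is an $\inj_1$. In the other
five, at least one of them is an $\inlr$. Their right-hand sides, listed one
by one in~\cite{DD25}, are obtained as follows.
\begin{itemize}
\item If $w_j=\inj_k(u_{jk})$, let $K_j=\{k\}$, $d_{jk}=x_j$, and
  $\hat u_{jk}=(z/x_j)u_{jk}$.
\item If $w_j=\inlr(t_j,[y_1]u_{j1},[y_2]u_{j2})$, let $K_j=\{1,2\}$,
  $d_{jk}=\pair{x_j}{y_k}$, and $\hat u_{jk}=(p_1z/x_j,p_2z/y_k)u_{jk}$.
\end{itemize}
Call $k$ \emph{shared} if $k\in K_1\cap K_2$.
\begin{itemize}
\item If $k$ is shared, let $e_{jk}=\inj_j(d_{jk})$ and
  $r_k=\dor(z,[z]\hat u_{1k},[z]\hat u_{2k})$.
\item Otherwise, $k\in K_j$ for exactly one $j$. Let $e_{jk}=d_{jk}$ and
  $r_k=\hat u_{jk}$.
\end{itemize}
Finally, $\pi=\dor(t,[x_1]q_1,[x_2]q_2)$, where
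\[
  q_j=\begin{cases}
    \inj_k(e_{jk})&\text{if }K_j=\{k\},\\
    \dor(t_j,[y_1]\inj_1(e_{j1}),[y_2]\inj_2(e_{j2}))&\text{if }K_j=\{1,2\}.
  \end{cases}
\]

\begin{rem}\label{rem:scope}
In~\cite{DD25}, rule \eqref{c:one} has no side condition, so the variable
bound by $\dand^i$ could escape through $s$. We require that this variable is
not free in $s$. Another possible correction replaces $s$ with $b(s)$ in the
right-hand side. The results of this section are proved for both corrections.
In Section~\ref{sec:mixed}, we use the side condition.
\end{rem}

We call this set of rules $\R$. Counted as in~\cite{DD25}, it has 36 elements.
Reduction preserves typing and is stable by substitution.

\subsection{Properties}

Let $\R_1$ be $\R$ without the six switching rules. Let $\R_2$ be $\R$ without
rule \eqref{c:lr} and without the swap rule.

\begin{thm}[Terminating sets of rules]\label{thm:class}
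For $\mathcal S\subseteq\R$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every proof strongly terminates for $\mathcal S$.
\item[(ii)] Every proof has an irreducible form for $\mathcal S$.
\item[(iii)] $\mathcal S\subseteq\R_1$ or $\mathcal S\subseteq\R_2$.
\end{enumerate}
\end{thm}

Clearly (i) implies (ii). We prove that (ii) implies (iii) in
Section~\ref{sec:nonterm}, and that (iii) implies (i) in
Section~\ref{sec:term}.

\subsubsection{Non-termination}\label{sec:nonterm}

\begin{prop}
If $\mathcal S$ is included in neither $\R_1$ nor $\R_2$, then some proof has
no irreducible form for $\mathcal S$.
\end{prop}
\begin{proof}
The set $\mathcal S$ contains a switching rule $\rho$ such that either $\rho$
is the swap rule or $\mathcal S$ contains \eqref{c:lr}. Consider the proof
$\pi$ of the rule $\rho$, where $t$ and the $t_j$ are variables.

As long as one of the branches $q_j$ is a $\dor$, the only redexes are these
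branches, and the only rule that applies to them is \eqref{c:lr}. For the swap
rule there is no such branch. Once they are reduced, the only redex is the
root. It is an instance of $\rho$ with the same $t$ and $t_j$, so it reduces
to a proof $\inlr(\pi,[z]r_1,[z]r_2)$ with the same $\pi$.

No rule applies at the root of an $\inlr$. Hence a reduction sequence from
$\pi$ to an irreducible proof would contain a strictly shorter such sequence,
which is impossible.
\end{proof}

The next theorem shows that no type-preserving choice of right-hand sides
helps. It also excludes the obvious remedy for the swap rule, which is to add
an introduction $\inrl(t,[x_1]u_1,[x_2]u_2)$ where $u_1$ proves the right
disjunct and $u_2$ the left one.

Call a proof \emph{reduced} if it contains no elimination whose major premise
is an introduction, and no $\dor$ whose two branches are introductions. A
proof containing no instance of a left-hand side of $\R$ is reduced.

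\begin{thm}[Sequents without irreducible proofs]\label{thm:noproof}
Let $P_1,Q_1,P_2,Q_2$ be distinct atoms. The provable sequent
$P_1\vee Q_1\vdash Q_1\vee P_1$ has no reduced proof. The provable sequent
\[
  P_1\vee Q_1,\ P_2\vee Q_2\vdash(P_1\wedge P_2)\vee(Q_1\vee Q_2)
\]
has no reduced proof, even when $\inrl$ is added.
\end{thm}
\begin{proof}
Let $\Gamma=P_1\vee Q_1,\dots,P_m\vee Q_m$. We first show, by induction on
proofs, that in a context made of sub-formulas of $\Gamma$, a reduced proof
that is not an introduction proves a sub-formula of $\Gamma$. This is clear
for a variable. The major premise of a reduced elimination is not an
introduction and does not prove an atom, so it proves some $P_i\vee Q_i$. The
elimination is thus a $\dor$. One of its branches is not an introduction, and
we apply the induction hypothesis to this branch.

For $\nu\in\{1,2\}^m$, consider the Boolean valuation in which $P_i$ is true
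exactly when $\nu_i=1$, and $Q_i$ exactly when $\nu_i=2$. It satisfies
$\Gamma$. By induction, we associate to each reduced proof of
$\Gamma\vdash A_1\vee A_2$ a function $f:\{1,2\}^m\to\{1,2\}$ such that
$A_{f(\nu)}$ is true in $\nu$, for all $\nu$. The last three cases use the
soundness of the typing rules.
\begin{itemize}
\item A proof that is not an introduction proves some $P_i\vee Q_i$. We take
  $f(\nu)=\nu_i$.
\item For $\inj_k(u)$, we take $f(\nu)=k$.
\item For an $\inlr$, we take the function $g$ of its major premise.
\item For an $\inrl$, we take $3-g$.
\end{itemize}
So $f$ is a constant or a projection or, if $\inrl$ is allowed, a function
$\nu\mapsto3-\nu_i$. But the first sequent forces $f(\nu)=3-\nu_1$, and the
second forces $f$ to take the value $1$ at exactly one point out of four.
\end{proof}

\subsubsection{Termination}\label{sec:term}

We fix one of the sets $\R_1$ and $\R_2$. For the needs of the proof, we add a
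constructor $t\parallel u$, where $t$, $u$, and $t\parallel u$ prove the same
proposition, with the rules $t\parallel u\lra t$ and $t\parallel u\lra u$. It
is neither an introduction nor a blocking proof.

A \emph{value} of $t$ is an introduction $v$ such that $t\lra^*v$. On strongly
terminating proofs, the union of $\lra$ and of the strict sub-term relation is
well founded. We call induction along this union \emph{reduction induction}.

The major premise of an $\inlr$ may prove a proposition larger than its
conclusion. So we cannot interpret it by induction on propositions, and we
quantify over candidates instead. Given $b(u)=\dtop(t,u)$, let $u^\circ=u$.
Given $b(u)=\dand^i(t,[x]u)$, let $u^\circ=(p_it/x)u$.

\begin{defi}[Candidate]
A \emph{candidate} is a set $X$ of proofs of a proposition $A$ such that:
\begin{enumerate}
\item[(C1)] the elements of $X$ strongly terminate and their reducts are in
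  $X$;
\item[(C2)] a proof of $A$ that is not an introduction, and whose one-step
  reducts are all in $X$, is in $X$;
\item[(C3)] if $b$ has one branch, its major premise strongly terminates, and
  $u^\circ\in X$, then $b(u)\in X$.
\end{enumerate}
\end{defi}

By (C2), a candidate contains the variables of its proposition. Hence, for
candidates $X$ and $Z$, $(X/x)u\subseteq Z$ implies $u\in Z$. If $a,a'\in X$,
then $a\parallel a'\in X$, by (C2) and induction on $|a|+|a'|$. The candidates
of a proposition are closed by non-empty intersections. They are also closed
by directed unions, because a proof has finitely many one-step reducts.

\begin{defi}\label{def:constr}
Let $X,X_1,X_2,Z$ be candidates. Each set below consists of the strongly
terminating proofs, of the appropriate proposition, all of whose values have
the stated form.
\begin{itemize}
\item $\mathrm{SN}_A$, for $A$ an atom, $\top$, or $\bot$: any value.
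\item $X\Rightarrow Z$: $\lambda[x]u$ with $(X/x)u\subseteq Z$.
\item $X_1\wedge X_2$: $\pair{a_1}{a_2}$ with $a_1\in X_1$ and $a_2\in X_2$.
\item $\In_k(X)$: $\inj_k(a)$ with $a\in X$.
\item $X_1\sqcup X_2$: $\inj_k(a)$ with $k\in\{1,2\}$ and $a\in X_k$.
\item $X_1\vee X_2$: either $\inj_k(a)$ with $a\in X_k$, or
  $\inlr(s,[y_1]v_1,[y_2]v_2)$ for which there exist candidates $Y_1,Y_2$,
  called \emph{witnesses}, such that $s\in Y_1\vee Y_2$ and
  $(Y_k/y_k)v_k\subseteq X_k$ for $k=1,2$.
\end{itemize}
Membership in $X_1\vee X_2$ is defined by reduction induction, for all
$X_1,X_2$ at once.
\end{defi}

Note that $\In_k(X_k)\subseteq X_1\sqcup X_2\subseteq X_1\vee X_2$, and that
these three constructions are monotone.

\begin{prop}\label{prop:cand}
Each set of Definition~\ref{def:constr} is a candidate and contains the
introductions of the stated form.
\end{prop}
\begin{proof}
The values of a reduct of $t$ are values of $t$. If $t$ is not an
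introduction, each of its values is a value of a one-step reduct. This gives
(C1) and (C2). An introduction of the stated form reduces only inside its
arguments. By (C1), these strongly terminate and the form is preserved, so the
introduction is in the set.

We prove (C3) for all these sets at once, by reduction induction on $u^\circ$
and then by induction on $|t|$, where $t$ is the major premise. By (C2), it
suffices to consider the one-step reducts of $b(u)$.

A step in $u$ gives a step in $u^\circ$. A step in $t$ gives zero or more
steps in $u^\circ$ and decreases $|t|$. In both cases the induction hypothesis
applies. A cut at the root yields $u^\circ$ or a reduct of $u^\circ$.

In a commutation at the root, $u$ is an introduction, so $u^\circ$ has the
stated form. The reduct is $\star$, or is obtained by putting $b$ around the
arguments of $u$, and it has the stated form by (C3) for the given candidates.
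Let us detail the case $u=\inlr(s,[y_1]v_1,[y_2]v_2)$, where $u^\circ$ has
witnesses $Y_1,Y_2$. For $c\in Y_k$, we have $((c/y_k)v_k)^\circ\in X_k$,
hence $(c/y_k)b(v_k)\in X_k$. The major premise of the reduct is $s=s^\circ$
or, with the second correction of Remark~\ref{rem:scope}, $b(s)$. It is in
$Y_1\vee Y_2$, in the latter case by induction hypothesis, as $s^\circ$ is a
strict sub-term of $u^\circ$. So $Y_1,Y_2$ are witnesses for the reduct.
\end{proof}

We define the candidate $\sem A$ by induction on $A$, using $\mathrm{SN}_A$,
$\Rightarrow$, $\wedge$, and $\vee$.

\begin{lem}[Projections]\label{lem:proj}
If $d\in X_1\wedge X_2$, then $p_id\in X_i$.
\end{lem}
\begin{proof}
By (C2) and induction on $|d|$. The branch of $p_id$ is a variable, so the
only step at the root is the cut \eqref{r:and}, whose reduct is in $X_i$.
\end{proof}

The switching rules store two variables in a pair, and then read them back
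separately. We therefore need witnesses that do not depend on what is
substituted for the first one. This is the purpose of $\parallel$.

\begin{lem}[Uniform witnesses]\label{lem:unif}
Let $X,Z_1,Z_2$ be candidates with
\[
  (X/x)\inlr(s,[y_1]v_1,[y_2]v_2)\subseteq Z_1\vee Z_2.
\]
Then there are candidates $Y_1,Y_2$ such that $(X/x)s\subseteq Y_1\vee Y_2$
and $(a/x,c/y_k)v_k\in Z_k$ for all $a\in X$ and $c\in Y_k$.
\end{lem}
\begin{proof}
First, if $t\in U_1^m\vee U_2^m$ for all $m$ in a non-empty set, then
$t\in(\bigcap_mU_1^m)\vee(\bigcap_mU_2^m)$. We prove this by reduction
induction on $t$. For a value $\inj_k(a)$ the condition is immediate. For a
value $\inlr$, take witnesses for each $m$. By the induction hypothesis for
its major premise, their intersections are witnesses.

So, if $t$ belongs to some $U_1\vee U_2$, there is a least such pair of
candidates, $M_1(t),M_2(t)$. If $t\lra^*t'$, then $M_k(t')\subseteq M_k(t)$.
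Let
\[
  Y_k=\bigcup_{a\in X}M_k((a/x)s).
\]
For $a,a'\in X$, the proof $a''=a\parallel a'$ is in $X$, and $(a''/x)s$
reduces to both $(a/x)s$ and $(a'/x)s$. Thus the union is directed and $Y_k$
is a candidate. By monotony, $(X/x)s\subseteq Y_1\vee Y_2$.

Now let $a\in X$ and $c\in M_k((a'/x)s)$. Then $c\in M_k((a''/x)s)$, so $c$
belongs to the $k$-th witness of the instance of the $\inlr$ at $a''$. Hence
$(a''/x,c/y_k)v_k$ is in $Z_k$, and so is its reduct $(a/x,c/y_k)v_k$.
\end{proof}

We say that $\dor(t,[x_1]u_1,[x_2]u_2)$ is \emph{over} $(Z_1,Z_2)$ if there
are candidates $X_1,X_2$ such that $t\in X_1\vee X_2$ and
$(X_j/x_j)u_j\subseteq Z_j$ for $j=1,2$.

\begin{lem}\label{lem:over}
Let $Z_1,Z_2\subseteq Z$ be candidates. Assume that whenever a proof over
$(Z_1,Z_2)$ reduces by a commutation at the root, the reduct is in $Z$. Then
every proof over $(Z_1,Z_2)$ is in $Z$.
\end{lem}
\begin{proof}
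We use (C2), by reduction induction on $t$ and then by induction on
$|u_1|+|u_2|$. A step in $t$, $u_1$, or $u_2$ gives a proof over $(Z_1,Z_2)$,
to which the induction hypothesis applies. Rule \eqref{r:or} gives an element
of $(X_k/x_k)u_k\subseteq Z$. Rule \eqref{r:inlr} gives a proof that is over
$(Z_1,Z_2)$, using the witnesses of $t$, and whose major premise is a strict
sub-term of $t$. The other steps are commutations at the root.
\end{proof}

\begin{lem}\label{lem:stuck}
For the system $\R_2$, a proof over $(\In_1(Z_1),\In_2(Z_2))$ is in
$Z_1\sqcup Z_2$.
\end{lem}
\begin{proof}
If its branches are introductions, they are an $\inj_1$ and an $\inj_2$. As
\eqref{c:lr} is not in $\R_2$, there is no commutation at the root, and
Lemma~\ref{lem:over} applies.
\end{proof}

\begin{prop}[Adequacy of $\dor$]\label{prop:dor}
A proof over $(\sem C,\sem C)$ is in $\sem C$.
\end{prop}
\begin{proof}
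By induction on $C$. By Lemma~\ref{lem:over} and Proposition~\ref{prop:cand},
it suffices to show that a commutation at the root yields an introduction of
the form required by $\sem C$. Let $t\in X_1\vee X_2$ be the major premise,
with $X_1,X_2$ as in the definition of ``over''.

Rule \eqref{c:star} is immediate. For \eqref{c:lam}, we have
$C=D\Rightarrow E$. For each $c\in\sem D$, the proof
$\dor(t,[x_1](c/y)u_1,[x_2](c/y)u_2)$ is over $(\sem E,\sem E)$, so it is in
$\sem E$ by induction hypothesis. For \eqref{c:pair} and \eqref{c:in}, each
argument of the reduct is likewise over $(\sem{C'},\sem{C'})$, where $C'$ is
the corresponding immediate sub-formula of $C$. For \eqref{c:lr}, the
candidates $X_1,X_2$ are witnesses.

There remain the switching rules. The system is then $\R_2$, and
$C=C_1\vee C_2$. We construct witnesses $F_1,F_2$ for
$\inlr(\pi,[z]r_1,[z]r_2)$.

If $K_j=\{k\}$, let $E_{jk}=X_j$. If $K_j=\{1,2\}$, let $Y_{j1},Y_{j2}$ be
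given by Lemma~\ref{lem:unif} for $w_j$, and let $E_{jk}=X_j\wedge Y_{jk}$. In
both cases $(E_{jk}/z)\hat u_{jk}\subseteq\sem{C_k}$, using
Lemma~\ref{lem:proj} in the second. For $k\in K_j$, let
\[
  \begin{array}{lll}
    F_{jk}=\In_j(E_{jk}), & F_k=E_{1k}\sqcup E_{2k} &
    \text{if $k$ is shared,}\\[2pt]
    F_{jk}=E_{jk}, & F_k=E_{jk} & \text{otherwise.}
  \end{array}
\]
Then $(F_k/z)r_k\subseteq\sem{C_k}$. If $k$ is not shared, this has just been
shown. If it is, the elements of $(F_k/z)r_k$ are over
$(\sem{C_k},\sem{C_k})$ and we use the induction hypothesis.

It remains to prove $\pi\in F_1\vee F_2$. Let $G_j=\In_k(F_{jk})$ if
$K_j=\{k\}$, and $G_j=F_{j1}\sqcup F_{j2}$ if $K_j=\{1,2\}$. We have
$(X_j/x_j)q_j\subseteq G_j$. In the first case, this follows from
Proposition~\ref{prop:cand}. In the second, for $a\in X_j$, the major premise
of $(a/x_j)q_j$ is in $Y_{j1}\vee Y_{j2}$, so $(a/x_j)q_j$ is over
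$(\In_1(F_{j1}),\In_2(F_{j2}))$ and Lemma~\ref{lem:stuck} applies.

Thus $\pi$ is over $(G_1,G_2)$, and $G_1,G_2\subseteq F_1\sqcup F_2$. Consider
a commutation at the root of any proof over $(G_1,G_2)$. Its branches are
injections. As $\R_2$ contains neither \eqref{c:lr} nor the swap rule, the
rule is \eqref{c:in}, for a shared $k$. The reduct is $\inj_k(q)$, where $q$
is over
\[
  (F_{1k},F_{2k})=(\In_1(E_{1k}),\In_2(E_{2k})).
\]
By Lemma~\ref{lem:stuck}, $q\in F_k$, so the reduct is in $F_1\sqcup F_2$. By
Lemma~\ref{lem:over}, $\pi\in F_1\sqcup F_2\subseteq F_1\vee F_2$.
\end{proof}

\begin{prop}[Adequacy]\label{prop:adeq}
Let $\Gamma\vdash t:A$, and let $\sigma$ map each variable $x:B$ of $\Gamma$
into $\sem B$. Then $\sigma t\in\sem A$.
\end{prop}
\begin{proof}
By induction on $t$. Variables and $\parallel$ are immediate. For the
introductions we use Proposition~\ref{prop:cand}, with the witnesses
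$\sem{A_1},\sem{A_2}$ for an $\inlr$ whose major premise proves
$A_1\vee A_2$. For $\dor$ we use Proposition~\ref{prop:dor}. For $\dtop$ and
$\dand^i$ we use (C3) and Lemma~\ref{lem:proj}.

If $s\in\sem{B\Rightarrow A}$ and $u\in\sem B$, then $s\,u\in\sem A$, by (C2)
and induction on $|s|+|u|$, since the only step at the root is \eqref{r:beta}.

If $s\in\sem\bot$, then $\dbot(s)\in\sem A$, by (C2) and induction on $A$ and
then on $|s|$. Indeed, a step at the root yields $\star$, or an introduction
whose arguments are proofs $\dbot(s)$ of smaller propositions.
\end{proof}

Taking the identity for $\sigma$, every proof strongly terminates for $\R_1$
and for $\R_2$. This completes the proof of Theorem~\ref{thm:class}.

\section{The mixed calculus}\label{sec:mixed}

\subsection{Proof-terms}

We now drop $\parallel$ and add the two constructors specific to the
in-left-right-+-calculus:
\[
  \infer{\Gamma\vdash t+u:A}{\Gamma\vdash t:A&\Gamma\vdash u:A}
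  \qquad\qquad
  \infer{\Gamma\vdash\inlr(t,u):A\vee B}{\Gamma\vdash t:A&\Gamma\vdash u:B}
\]
The binary $\inlr$ is an introduction. The sum $u_1+u_2$ is a further blocking
proof $b(u_1,u_2)$, with no major premise and no bound variable, so rules
\eqref{c:star} to \eqref{c:in} apply to it. The \emph{mixed calculus} $\M$
consists of rules \eqref{r:beta} to \eqref{c:lr} and
\begin{align}
  \dor(\inlr(a_1,a_2),[x_1]u_1,[x_2]u_2)&\lra(a_1/x_1)u_1+(a_2/x_2)u_2
  \label{m:cut}\\
  w_1+w_2&\lra\inlr(c_1,c_2)\label{m:sum}\\
  e(b(u_1,\dots,u_n))&\lra b(e(u_1),\dots,e(u_n)).\label{m:perm}
\end{align}
In \eqref{m:sum}, each $w_j$ is an injection or a binary $\inlr$, and they are
not both $\inj_1$ nor both $\inj_2$. Call $a_k$ the $k$-th component of
$\inj_k(a_k)$ and of $\inlr(a_1,a_2)$. Then $c_k$ is the sum of the $k$-th
components of $w_1$ and $w_2$ if both exist, and the only one otherwise.

In \eqref{m:perm}, $e(\cdot)$ is any elimination with a hole in place of its
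major premise. These are the usual commutations with elimination rules.

The system $\M$ contains $\R_1$ and all nineteen rules of the
in-left-right-+-calculus. The latter are \eqref{r:beta} to \eqref{r:or},
\eqref{m:cut}, \eqref{m:sum}, and \eqref{c:star} to \eqref{c:in} for the sum.
Again, reduction preserves typing and is stable by substitution.

\subsection{Termination}

Rule \eqref{m:perm} lets an elimination reach the branches of a blocking proof
even when no cut applies to it. The sets of the previous section do not record
this, so we use an auxiliary relation that does.

\begin{defi}
The relation $\ur$ and the sets $O_k(t)$, for $t$ a proof of $A_1\wedge A_2$
or of $A_1\vee A_2$, are the least ones such that:
\begin{itemize}
\item $O_k(t)$ contains the variables of type $A_k$, and contains $a_k$
  whenever $t\ur^*\pair{a_1}{a_2}$ or $t\ur^*\inj_k(a_k)$;
\item if $t\lra t'$, then $t\ur t'$;
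\item $\inlr(a_1,a_2)\ur\inj_k(a_k)$;
\item $\inlr(s,[y_1]v_1,[y_2]v_2)\ur\inj_k((c/y_k)v_k)$ for $c\in O_k(s)$;
\item $b(u_1,\dots,u_n)\ur u'$ for each of its instances $u'$.
\end{itemize}
Here, the \emph{instances} of a sum or of a $\dtop$ are its branches. Those of
$\dand^i(t,[x]u)$ are the elements of $(O_i(t)/x)u$. Those of
$\dor(t,[x_1]u_1,[x_2]u_2)$ are the elements of $(O_j(t)/x_j)u_j$, for
$j=1,2$. A proof $\dbot(t)$ has none.
\end{defi}

All the clauses are positive, so this is an ordinary inductive definition.
Each branch is an instance, and $t\ur t'$ implies $O_k(t')\subseteq O_k(t)$.

Write $t\succ t'$ if $t\ur t'$, or if $t$ is an elimination or a ternary
$\inlr$ with major premise $t'$. Let $W$ be the set of proofs from which there
is no infinite $\succ$-sequence. Its elements strongly terminate.

\begin{defi}
In this section, $\sem A$ is the set of the proofs $t\in W$ of $A$ such that:
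\begin{itemize}
\item if $A=B\Rightarrow C$ and $t\ur^*\lambda[x]u$, then
  $(\sem B/x)u\subseteq\sem C$;
\item if $A=A_1\wedge A_2$ or $A=A_1\vee A_2$, then
  $O_k(t)\subseteq\sem{A_k}$ for $k=1,2$.
\end{itemize}
\end{defi}

The set $\sem A$ is closed by $\ur$. By induction on $A$, it contains the
variables.

\begin{prop}[Girard's lemma]\label{prop:girard}
Let $t$ be a proof of $A$ that is not an abstraction, a pair, or an injection.
Assume that its major premise, if it has one, is in $W$, and that $t\ur t'$
implies $t'\in\sem A$. Then $t\in\sem A$.
\end{prop}
\begin{proof}
All the $\succ$-successors of $t$ are in $W$, hence so is $t$. A
$\ur$-sequence from $t$ to an abstraction, a pair, or an injection has at
least one step, so it goes through an element of $\sem A$.
\end{proof}

\begin{prop}[Adequacy of the introductions]\label{prop:intro}\leavevmode
\begin{enumerate}
\item[(a)] $\star\in\sem\top$. If $(\sem A/x)u\subseteq\sem B$, then
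  $\lambda[x]u\in\sem{A\Rightarrow B}$.
\item[(b)] A pair, an injection, or a binary $\inlr$ proving $A$ is in
  $\sem A$, provided each of its arguments is in the set associated to its
  proposition.
\item[(c)] If $s\in W$ and $(O_k(s)/y_k)v_k\subseteq\sem{A_k}$ for $k=1,2$,
  then $\inlr(s,[y_1]v_1,[y_2]v_2)\in\sem{A_1\vee A_2}$.
\end{enumerate}
\end{prop}
\begin{proof}
From $\star$, an abstraction, a pair, or an injection, the only $\succ$-steps
are reductions in the arguments. The arguments strongly terminate and their
reducts still satisfy the hypotheses, which gives the result.

For the two forms of $\inlr$, we use Proposition~\ref{prop:girard} and
induction on the sum of the reduction lengths of the arguments. A reduction
step preserves the hypotheses. Any other $\ur$-step gives $\inj_k(a)$ with
$a\in\sem{A_k}$, where $A_1\vee A_2$ is the conclusion.
\end{proof}

Call a blocking proof of $C$ \emph{admissible} if its major premise, if it has
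one, is in $W$, and all its instances are in $\sem C$.

\begin{prop}[Adequacy of the blocking rules]\label{prop:block}
An admissible blocking proof $b(u_1,\dots,u_n)$ of $C$ is in $\sem C$.
\end{prop}
\begin{proof}
We use induction first on $C$, then on the major premise $t$ along $\succ$,
and then on $\sum_j|u_j|$. In the second component, sums count as smaller than
all the other blocking proofs. By Proposition~\ref{prop:girard}, and since the
instances are in $\sem C$, it suffices to consider the one-step reducts.

\emph{Steps below the root.} A step in $t$ can only shrink the sets $O_k(t)$.
A step in a branch reduces its instances. Both preserve admissibility, and the
induction hypothesis applies.

\emph{Cuts.} Rules \eqref{r:top} to \eqref{r:or} yield an instance. Rule
\eqref{m:cut} yields a sum of two instances, which is admissible and smaller.
In rule \eqref{r:inlr}, $t=\inlr(s,[y_1]v_1,[y_2]v_2)$, so $t\succ s$ and
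$(O_k(s)/y_k)v_k\subseteq O_k(t)$. Each instance of the reduct is thus an
instance of the redex, and the reduct is admissible and smaller.

\emph{Commutation with an elimination.} The proof is $e(t)$, with
$t=b'(s_1,\dots,s_m)$, and the reduct is $b'(e(s_1),\dots,e(s_m))$. An
instance of the reduct has the form $e(s')$, where $s'$ is an instance of $t$.
As $t\ur s'$, the proof $e(s')$ is admissible and smaller, hence in $\sem C$.
Moreover, either $b'$ is a sum, or its major premise $s$ satisfies $t\succ s$.
So the reduct is admissible and smaller.

\emph{Commutation with introductions.} We use Proposition~\ref{prop:intro} and
the induction hypothesis for the immediate sub-formulas of $C$.
\begin{itemize}
\item Rule \eqref{c:star} is immediate.
\item For \eqref{c:lam}, let $C=D\Rightarrow E$, let the branches be
  $\lambda[y]v_j$, and let $c\in\sem D$. Each instance of
  $(c/y)b(v_1,\dots,v_n)$ is $(c/y)v'$ for an instance $\lambda[y]v'$ of the
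  redex, so it is in $\sem E$. Hence $(c/y)b(v_1,\dots,v_n)\in\sem E$.
\item For \eqref{c:pair}, \eqref{c:in}, and \eqref{m:sum}, let $C_1,C_2$ be
  the immediate sub-formulas of $C$. The $k$-th component of an instance $w$
  of the redex is in $O_k(w)\subseteq\sem{C_k}$. The $k$-th component of the
  reduct is such a component, or a blocking proof whose instances are such
  components. Hence it is in $\sem{C_k}$.
\item For \eqref{c:one}, let $C=C_1\vee C_2$. The branch
  $\inlr(s,[y_1]v_1,[y_2]v_2)$ is in $W$, so $s\in W$. By the side condition,
  every instance $w$ of the redex is an $\inlr$ with this same major premise.
  For $c\in O_k(s)$, each instance of $(c/y_k)b(v_k)$ is thus in
  $O_k(w)\subseteq\sem{C_k}$ for some such $w$. Hence
  $(c/y_k)b(v_k)\in\sem{C_k}$, and Proposition~\ref{prop:intro}(c) applies.
\item For \eqref{c:lr}, let $C=C_1\vee C_2$ and let the branches be
  $\inj_k(v_k)$. Admissibility gives $(O_k(t)/x_k)v_k\subseteq\sem{C_k}$, and
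  Proposition~\ref{prop:intro}(c) applies.\qedhere
\end{itemize}
\end{proof}

\begin{prop}[Adequacy of application]\label{prop:app}
If $t\in\sem{A\Rightarrow B}$ and $u\in\sem A$, then $t\,u\in\sem B$.
\end{prop}
\begin{proof}
We use Proposition~\ref{prop:girard}, by induction on $t$ along $\succ$ and
then on $|u|$. Steps in $t$ or $u$ are handled by the induction hypothesis,
and \eqref{r:beta} by the definition of $\sem{A\Rightarrow B}$. For
\eqref{m:perm}, we have $t=b(s_1,\dots,s_n)$. The instances of the reduct are
the proofs $s'\,u$, where $s'$ is an instance of $t$. They are in $\sem B$ by
induction hypothesis. The major premise of $b$, if any, is in $W$ because $t$
is. We conclude with Proposition~\ref{prop:block}.
\end{proof}

\begin{thm}[Termination]\label{thm:mixed}
Every proof strongly terminates for $\M$.
\end{thm}
\begin{proof}
We prove the statement of Proposition~\ref{prop:adeq} for the present sets
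$\sem A$, by induction on $t$, using Propositions~\ref{prop:intro}
to~\ref{prop:app}. In the cases of $\dand^i$, $\dor$, and the ternary $\inlr$,
with major premise $s$, the induction hypothesis for $s$ gives $\sigma s\in W$
and $O_k(\sigma s)\subseteq\sem{A_k}$. The induction hypothesis for the other
arguments therefore covers all the required substitutions. We then take the
identity for $\sigma$.
\end{proof}

\section{Application to commuting cuts}\label{sec:tree}

A main reason to reduce commuting cuts is the sub-formula property, and
neither $\R_1$ nor $\R_2$ has it. For instance, let $\pi$ be the proof of the
Introduction, with variables $t:P\vee Q$, $f:Q\Rightarrow S$, and
$g:P\Rightarrow S$. Then $\dor(\pi,[x]f\,x,[y]g\,y)$ is irreducible in both
systems, and it contains $Q\vee P$. Theorem~\ref{thm:noproof} suggests that
what is missing is a larger class of introductions.

\subsection{Trees}

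We use the proof-terms of Section~\ref{sec:mixed} without the ternary $\inlr$.
They are exactly those of the in-left-right-+-calculus.

\begin{defi}[Tree]
The \emph{trees} are the proofs of a disjunction generated by
\[
  T=\inj_k(a)\mid\inlr(a_1,a_2)\mid b(T_1,\dots,T_n),
\]
where $a,a_1,a_2$ are arbitrary proofs and $n\geq0$. A \emph{generalized
introduction} is $\star$, an abstraction, a pair, or a tree.

For $e(\cdot)=\dor(\cdot,[x_1]u_1,[x_2]u_2)$, we define $e*T$ by
\begin{align*}
  e*\inj_k(a)&=(a/x_k)u_k,\\
  e*\inlr(a_1,a_2)&=(a_1/x_1)u_1+(a_2/x_2)u_2,\\
  e*b(T_1,\dots,T_n)&=b(e*T_1,\dots,e*T_n).
\end{align*}
The \emph{tree calculus} $\T$ consists of the cuts \eqref{r:beta} to
\eqref{r:and}, the commutations \eqref{c:star} to \eqref{c:pair}, and the cut
\begin{equation}\label{t:cut}
  e(T)\lra e*T.
\end{equation}
\end{defi}

The ternary $\inlr(t,[x_1]u_1,[x_2]u_2)$ corresponds to the tree
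$\dor(t,[x_1]\inj_1(u_1),[x_2]\inj_2(u_2))$, and \eqref{t:cut} specializes to
\eqref{r:or}, \eqref{r:inlr}, and \eqref{m:cut}. A blocking proof whose
branches are trees is already a tree, so no switching rule is needed. The
proofs without sums and without $\inlr$ are those of the usual Natural
Deduction, and they are closed by reduction.

\subsection{Properties}

Let $\Sub(\Gamma)$ be the set of the sub-formulas of the propositions of
$\Gamma$.

\begin{thm}\label{thm:tree}
The tree calculus has the following properties.
\begin{enumerate}
\item[(a)] Reduction preserves typing, and every proof strongly terminates.
\item[(b)] If $\Gamma\vdash t:A$ and $t$ is irreducible, then every sub-term
  of $t$ proves an element of $\Sub(\Gamma,A)$.
\item[(c)] A closed irreducible proof is a generalized introduction. If it is
  not a sum, it is an introduction.
\item[(d)] Reduction is confluent.
\end{enumerate}
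\end{thm}

\subsubsection{Subject reduction and termination}

\begin{proof}[Proof of Theorem~\ref{thm:tree}(a)]
By induction on $T$, the proof $e(T)$ reduces to $e*T$ in at least one step of
$\M$, using \eqref{m:perm}, \eqref{r:or}, and \eqref{m:cut}. The other rules
of $\T$ are rules of $\M$. We conclude with Theorem~\ref{thm:mixed}.
\end{proof}

\subsubsection{Sub-formula and introduction properties}

\begin{lem}\label{lem:sub}
Let $\Gamma\vdash t:A$, with $t$ irreducible. If $t$ is an elimination, its
major premise proves an element of $\Sub(\Gamma)$. If $t$ is not a generalized
introduction, $A$ is an atom or an element of $\Sub(\Gamma)$.
\end{lem}
\begin{proof}
We prove both statements by induction on $t$. The major premise of an
irreducible elimination is not a generalized introduction and does not prove
an atom. So the induction hypothesis gives the first statement.

The second is clear for a variable, and follows from the first for an
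application. If $t=\dbot(s)$, then $A$ is not a disjunction, as $t$ is not a
tree. It is not $\top$, an implication, or a conjunction, as $t$ is
irreducible. So $A$ is an atom or $\bot$, and $\bot\in\Sub(\Gamma)$ by the
first statement.

If $t$ is another blocking proof, one of its branches is not a generalized
introduction, since otherwise $t$ would be a redex or a tree. By the first
statement, the context of this branch has the same sub-formulas as $\Gamma$.
We apply the induction hypothesis to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}(b) and (c)]
We prove (b) by induction on $t$. It suffices that the immediate sub-terms of
$t$, and the variables bound at its root, have their propositions in
$\Sub(\Gamma,A)$. This is clear for introductions and sums, and follows from
Lemma~\ref{lem:sub} for eliminations.

A closed irreducible proof is not a variable. By Lemma~\ref{lem:sub}, it is
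not an elimination. So it is an introduction or a sum. In the latter case, its
branches are generalized introductions, by induction. Being irreducible, it is
then a tree.
\end{proof}

\subsubsection{Confluence}

\begin{lem}\label{lem:tree}
Let $T$ be a tree and $e(\cdot)=\dor(\cdot,[x_1]u_1,[x_2]u_2)$. Write
$e_{v_1,v_2}$ for $e$ with its branches replaced by $v_1,v_2$.
\begin{enumerate}
\item[(i)] For every substitution $\sigma$, $\sigma T$ is a tree and
  $\sigma(e*T)=(\sigma e)*(\sigma T)$.
\item[(ii)] If $u_1,u_2$ are trees, then $e*T$ is a tree, and
  $e'*(e*T)=e_{e'*u_1,\,e'*u_2}*T$ for every elimination $e'$ of its
  conclusion.
\item[(iii)] We have $e_{\star,\star}*T\lra^*\star$ and
  \begin{align*}
    e_{\lambda[y]v_1,\lambda[y]v_2}*T&\lra^*\lambda[y](e_{v_1,v_2}*T),\\
    e_{\pair{v_1}{w_1},\pair{v_2}{w_2}}*T&\lra^*
    \pair{e_{v_1,v_2}*T}{e_{w_1,w_2}*T}.
  \end{align*}
\item[(iv)] If $T\lra T'$, then $T'$ is a tree and $e*T\lra^*e*T'$.
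\end{enumerate}
\end{lem}
\begin{proof}
Each item is proved by induction on $T$. Item (i) is the usual commutation of
substitutions. It implies that reduction is stable by substitution. In (ii),
the cases of $\inj_k$ and $\inlr$ follow from (i), and that of a blocking
proof from the induction hypothesis. In (iii), the two sides are equal for an
injection. For an $\inlr$, we apply \eqref{c:star}, \eqref{c:lam}, or
\eqref{c:pair} to the resulting sum. For a blocking proof, we apply the
induction hypothesis and then the same rule.

In (iv), a step in a major premise or in an argument of $\inj_k$ or $\inlr$
is reproduced in each copy of this sub-term in $e*T$. A step in a branch is
handled by the induction hypothesis. A step at the root is a cut, because
rules \eqref{c:star} to \eqref{c:pair} do not apply to a proof of a
disjunction. For \eqref{r:top} and \eqref{r:and}, the same cut applies to
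$e*T$ and we conclude with (i). For \eqref{t:cut}, we have $T=e^0(T_0)$, where
the branches $T_1,T_2$ of $e^0$ are trees, and $T'=e^0*T_0$. By (ii), $T'$ is
a tree and
\[
  e*T=e^0_{e*T_1,\,e*T_2}(T_0)\lra e^0_{e*T_1,\,e*T_2}*T_0=e*T'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}(d)]
A strongly terminating and locally confluent relation is
confluent~\cite{Newman}. So we consider two different steps from the same
proof. Steps at disjoint positions commute, hence we may assume that the first
is at the root.

Suppose the second is below the root. As $\star$, abstractions, and pairs are
not redexes, it takes place in the tree of rule \eqref{t:cut}, or in a
sub-term that the first rule treats as arbitrary. The rules are left linear.
So the first rule still applies after the second step, and its former reduct
reduces to its new one. For a step in the tree, this is
Lemma~\ref{lem:tree}(iv).

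Suppose both are at the root. Then one is a cut and the other a commutation.
For $\dtop$ and $\dand^i$, performing the cuts copied by the commutation gives
the reduct of the original cut. For $\dor$, it gives a right-hand side of
Lemma~\ref{lem:tree}(iii), and the reduct of the original cut is the
corresponding left-hand side.
\end{proof}

\begin{rem}[Trees cannot be bounded]
For $m\geq2$ and distinct atoms, consider an irreducible proof of
\[
  P_1\vee Q_1,\dots,P_m\vee Q_m\vdash
  (P_1\wedge\dots\wedge P_m)\vee(Q_1\vee\dots\vee Q_m).
\]
By Lemma~\ref{lem:sub}, it is a tree whose blocking rules are sums or
eliminations of some $P_i\vee Q_i$. Following the first branches, we reach a
leaf whose additional hypotheses are among the $P_i$. This leaf cannot prove
the right disjunct, so it proves the left one, and all the $P_i$ are among its
hypotheses. The tree therefore has depth at least $m$.
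\end{rem}

\begin{rem}
As in~\cite{DD25}, a blocking rule is not commuted when only one of its two
branches is an introduction. Theorem~\ref{thm:tree} shows that this does not
harm the sub-formula property. To remove these remaining commuting cuts as
well, one may add \eqref{m:perm}, which preserves termination by
Theorem~\ref{thm:mixed}.
\end{rem}

\subsection{Back to the in-left-right-+-calculus}

The tree calculus leaves a sum of injections as it is. We can also reduce
these sums.

\begin{cor}
The union of $\T$ and of the in-left-right-+-calculus strongly terminates. Its
irreducible proofs have the sub-formula property, and its closed irreducible
proofs are introductions.
\end{cor}
\begin{proof}
Each step is a non-empty sequence of steps of $\M$, and an irreducible proof
is irreducible for $\T$. A closed irreducible sum would be, by induction, a
sum of two introductions, and every such sum is a redex. We conclude with
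Theorems~\ref{thm:mixed} and~\ref{thm:tree}.
\end{proof}

This union is not confluent. For variables $a,a',f,g$, the proof
\[
  \dor(\inj_1(a)+\inj_1(a'),[x]f\,x,[y]g\,y)
\]
has the two irreducible forms $f\,a+f\,a'$ and $f\,(a+a')$.

\section{Conclusion}

A set of rules of the in-left-right-calculus fails to terminate for exactly
two reasons: it contains the swap rule, or it contains another switching rule
together with \eqref{c:lr}. Behind these loops is a lack of introductions,
since one $\inlr$ cannot express every way in which several case analyses
select a disjunct. Once trees count as introductions, the proposal of
D\'iaz-Caro and Dowek gives a terminating and confluent calculus with the
sub-formula property.

This settles the problem in the setting without sums in which it was posed.
With sums, we obtain either confluence or the reduction of sums of injections.
We have not determined whether some other calculus with the sub-formula
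property has both.

\begin{thebibliography}{99}

\bibitem{Abel} A.~Abel. On model-theoretic strong normalization for
truth-table natural deduction. In \emph{TYPES 2020}, LIPIcs 188, 2021.

\bibitem{AK} B.~Accattoli and D.~Kesner. The structural $\lambda$-calculus. In
\emph{CSL 2010}, LNCS 6247, 2010.

\bibitem{DavidNour} R.~David and K.~Nour. A short proof of the strong
normalization of classical natural deduction with disjunction. \emph{Journal
of Symbolic Logic}, 68(4):1277--1288, 2003.

\bibitem{DD23} A.~D\'iaz-Caro and G.~Dowek. A new connective in natural
deduction, and its application to quantum computing. \emph{Theoretical
Computer Science}, 957, 2023.

\bibitem{DD25} A.~D\'iaz-Caro and G.~Dowek. A new introduction rule for
disjunction. arXiv:2502.19172, 2025.

\bibitem{DW} G.~Dowek and B.~Werner. Proof normalization modulo. \emph{Journal
of Symbolic Logic}, 68(4):1289--1316, 2003.

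\bibitem{ESF} J.~Esp\'irito Santo and G.~Ferreira. The Russell-Prawitz
embedding and the atomization of universal instantiation. arXiv:1909.01232,
2019.

\bibitem{GLT} J.-Y.~Girard, Y.~Lafont, and P.~Taylor. \emph{Proofs and Types}.
Cambridge University Press, 1989.

\bibitem{deGroote} Ph.~de Groote. On the strong normalisation of
intuitionistic natural deduction with permutation-conversions.
\emph{Information and Computation}, 178:441--464, 2002.

\bibitem{Leivant} D.~Leivant. Strong-normalization for arithmetic (variations
on a theme of Prawitz). Report ZW 27/74, Mathematisch Centrum, Amsterdam,
1974.

\bibitem{Newman} M.~H.~A.~Newman. On theories with a combinatorial definition
of ``equivalence''. \emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem{Prawitz65} D.~Prawitz. \emph{Natural Deduction: A Proof-Theoretical
Study}. Almqvist \& Wiksell, 1965.

\bibitem{Prawitz71} D.~Prawitz. Ideas and results in proof theory. In
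\emph{Proceedings of the Second Scandinavian Logic Symposium}, pages 235--307.
North-Holland, 1971.

\bibitem{Tatsuta} M.~Tatsuta. Second order permutative conversions with
Prawitz's strong validity. \emph{Progress in Informatics}, 2:41--56, 2005.

\end{thebibliography}

\end{document}
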